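\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PO}{\mathcal{P}(\Omega)}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ed}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\argmin}{argmin}

\title[Fully discrete variational schemes of any order]{From moment constraints to fully discrete variational schemes of any order for Wasserstein gradient flows}
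\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct variational schemes for Wasserstein gradient flows on a fixed mesh, of any prescribed order $p$ in time and $r$ in space. Each step extrapolates the previous motion and then solves a JKO problem in which the new marginal is constrained only through its finite element moments. The dual problem is a finite-dimensional concave maximization. The schemes preserve mass and positivity, and they dissipate a modified energy. For classical solutions of aggregation-diffusion equations we prove that the $L^1$ error is $O(\tau^p+h^r)$, with no relation between the time step $\tau$ and the mesh size $h$. No displacement convexity is needed, and no order is lost at the free boundaries of the porous medium equation and of the hard congestion model. A similar estimate holds for smooth multiphase flows. For geodesically semiconvex energies we also prove convergence to the EVI flow from every initial datum of finite energy. The case $p=r=2$ is a fully discrete extrapolated BDF2 scheme.
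\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the high-order approximation, in time and in space, of the equation
\begin{equation}\label{eq:model}
\partial_t\varrho-\dive\Big(\varrho\,\nabla\frac{\delta\Ec}{\delta\rho}(\varrho)\Big)=0\quad\text{on }(0,T)\times\Omega
\end{equation}
with no-flux boundary conditions, where $\Omega\subset\R^d$ is compact and convex, with nonempty interior. The energy is defined on the set $\PO$ of probability measures by
\begin{equation}\label{eq:energy}
\Ec(\rho)=\Fc(\rho)+\frac12\iint G(x,y)\ed\rho(x)\ed\rho(y).
\end{equation}
The kernel $G\in C^\infty(\R^d\times\R^d)$ is symmetric. The functional $\Fc:\PO\to(-\infty,+\infty]$ is convex in the ordinary sense and weakly lower semicontinuous. It is finite only on absolutely continuous measures, and it is finite on at least one measure with support $\Omega$. The main example is
\begin{equation}\label{eq:local}
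\Fc(\rho)=\int_\Omega U(\rho)+V\rho,\qquad V\in C^\infty(\R^d),
\end{equation}
which includes the Fokker--Planck equation, the porous medium equation and the crowd motion model of \cite{MRS}.

Equation \eqref{eq:model} is the gradient flow of $\Ec$ for the Wasserstein distance $W_2$. Its natural time discretization is the JKO scheme \cite{JKO,AGS}, in which $\rho_n$ minimizes $\Ec+W_2^2(\cdot,\rho_{n-1})/2\tau$. This scheme is energy stable and treats vacuum and hard constraints by convex optimization, but it is only of first order. Gallou\"et, Natale and Todeschi \cite{GNT} pointed out the lack of a fully discrete method that computes general Wasserstein gradient flows to second order and keeps a variational structure. They wrote the BDF2 method as an extrapolation followed by a JKO step (the EVBDF2 scheme), proved convergence in the time-discrete setting, and proposed a finite volume version. The latter is not covered by their theory. Its second order is observed numerically, and the observed order drops to about $3/2$ for the porous medium equation with exponents $3$ and $4$.

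Here we construct such a method, of second or of any higher order, and we prove its order of convergence. We keep the splitting into an extrapolation and a JKO step, but we discretize both differently. Instead of restricting the densities that compete in the JKO step, we restrict the functions used to test its marginal constraint. Every competitor of the continuous problem then remains admissible, and this is what makes the analysis possible.

\subsection{Description of the approach and main results}\label{ssec:main}

Fix integers $p\ge1$ and $r\ge2$. Consider a shape-regular family of simplicial meshes of size $h\le 1$, which cover $\Omega$ and need not fit its boundary. We use the restrictions to $\Omega$ of two finite element spaces:
\begin{itemize}
\item $X_h$, the continuous functions that are piecewise polynomial of degree at most $2r-2$;
\item $Z_h$, the continuous vector fields that are piecewise polynomial of degree at most $r-1$.
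\end{itemize}
The degrees are chosen so that
\begin{equation}\label{eq:product}
z\cdot z'\in X_h\qquad\text{for all }z,z'\in Z_h.
\end{equation}
Let $I_h$ and $J_h$ be the Lagrange interpolation operators onto $X_h$ and $Z_h$. We set $G_h=(I_h\otimes I_h)G$ and $G_h\rho=\int G_h(\cdot,y)\ed\rho(y)\in X_h$, and we define $G\rho$ in the same way. We write $\Ec_h$ for the energy \eqref{eq:energy} with kernel $G_h$.

In time we use a step $\tau>0$, the nodes $t_n=n\tau$, and weights $a_0,\dots,a_M$, with $M\ge p$, such that
\begin{gather}
\sum_{j=0}^Ma_j\big(f(-j)-f(-j-1)\big)=f'(0)\quad\text{for all polynomials $f$ of degree at most $p$},\label{eq:order}\\
2A(1+A)\le a_0\le\frac32,\qquad\text{where }A\coloneqq\sum_{j=1}^M|a_j|.\label{eq:weights}
\end{gather}
For $p=2$ one can take the BDF2 weights $(3/2,-1/2,0)$. Such weights exist for every $p$ (Lemma \ref{lem:weights}).

The scheme computes densities $\rho_n\in\PO$ and fields $w_n^1,\dots,w_n^M\in Z_h$, which record the velocity of the particles during the last $M$ steps. It starts from $\rho_0,\dots,\rho_M$ of finite energy and from $w_M^1,\dots,w_M^M$. For $n>M$, define
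\[
b_n=-\sum_{j=1}^Ma_jw_{n-1}^j,\qquad \Xi_n=\sum_{j=1}^p(-1)^{j+1}\binom pjG_h\rho_{n-j},
\]
and, for a particle that moves from $y$ to $x$,
\[
u=u(y,x)=\frac{x-y}{\tau},\qquad \ell_n(y,x)=\frac{a_0}2|u|^2-b_n(y)\cdot u.
\]
A pair $(\rho,\gamma)\in\PO\times\mathcal P(\Omega\times\Omega)$ is \emph{admissible} if the first marginal of $\gamma$ is $\rho_{n-1}$ and
\begin{equation}\label{eq:moments}
\int\chi(x)\ed\gamma(y,x)=\int\chi\ed\rho\qquad\text{for all }\chi\in X_h.
\end{equation}
One step consists in choosing
\begin{equation}\label{eq:scheme}
(\rho_n,\gamma_n)\in\argmin_{(\rho,\gamma)\text{ admissible}}\Jc_n(\rho,\gamma),\qquad
\Jc_n(\rho,\gamma)\coloneqq\Fc(\rho)+\int\Xi_n\ed\rho+\tau\int\ell_n\ed\gamma,
\end{equation}
and then finding $w_n^1,\dots,w_n^M\in Z_h$ such that, for all $z\in Z_h$ and $1\le j<M$,
\begin{equation}\label{eq:update}
\int w_n^1\cdot z\ed\rho_n=\int u\cdot z(x)\ed\gamma_n,\qquad
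\int w_n^{j+1}\cdot z\ed\rho_n=\int w_{n-1}^j(y)\cdot z(x)\ed\gamma_n.
\end{equation}
Completing the square in $\ell_n$ shows that \eqref{eq:scheme} is a relaxed JKO step of length $\tau/a_0$ from the extrapolated measure $(\Id+\tau b_n/a_0)_\#\rho_{n-1}$. With the BDF2 weights the length is $2\tau/3$ and the measure is $(\Id+\tau w_{n-1}^1/3)_\#\rho_{n-1}$, a discrete counterpart of the free-flow extrapolation of \cite{GNT}. For $r=2$ the spaces $X_h$ and $Z_h$ are the quadratic and the linear elements. Our results hold for any choice of solutions of \eqref{eq:scheme} and \eqref{eq:update}.

The first result describes the structure of the scheme. We measure the speed at step $n$ by
\[
D_n=\|u\|_{L^2(\gamma_n)}\ \ (n>M),\qquad
D_n=\max\Big\{\frac{W_2(\rho_n,\rho_{n-1})}\tau,\|w_M^{M+1-n}\|_{L^2(\rho_M)}\Big\}\ \ (1\le n\le M),
\]
and we set $\Fc^*(\psi)=\sup_{\rho\in\PO}\{\int\psi\ed\rho-\Fc(\rho)\}$.

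\begin{theorem}\label{th:structure}
The scheme is well defined for all $\tau$ and $h$. The minimum in \eqref{eq:scheme} is the value of the finite-dimensional concave problem
\begin{equation}\label{eq:dual}
\max_{\psi\in X_h}\ \int\psi^c\ed\rho_{n-1}-\Fc^*(\psi-\Xi_n),\qquad\psi^c(y)\coloneqq\min_{x\in\Omega}\big\{\psi(x)+\tau\ell_n(y,x)\big\}.
\end{equation}
Moreover, there are $\kappa,g_1,\dots,g_M>0$, depending only on the weights, and $\tau_0>0$, independent of $h$ and of the starting values, such that for $\tau\le\tau_0$ and $n>M$,
\begin{equation}\label{eq:dissipation}
\Lc_n+\frac\kappa2\tau D_n^2\le\Lc_{n-1},\qquad\Lc_n\coloneqq\Ec_h(\rho_n)+\tau\sum_{j=1}^Mg_jD_{n+1-j}^2.
\end{equation}
If $G=0$, this holds for every $\tau$.
\end{theorem}

For the error estimate we take $\Fc$ as in \eqref{eq:local}, with $U=+\infty$ on $(-\infty,0)$ and one of the following assumptions.
\begin{itemize}
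\item[(U1)] $U\in C([0,\infty))\cap C^3((0,\infty))$ is superlinear, $U(0)=0$, $U''>0$, and $|aU'''(a)|\le CU''(a)$ for $a>0$. Adding a linear function to $U$, we assume $U'(0^+)\in\{0,-\infty\}$.
\item[(U2)] $U=0$ on $[0,1]$, $U=+\infty$ elsewhere, and $|\Omega|>1$.
\end{itemize}
Assumption (U1) covers $a\log a$ and $a^m/(m-1)$ for all $m>1$, and it does not require McCann's condition. Assumption (U2) describes hard congestion. Let $R=(U^*)'$, where $U^*$ is the Legendre transform of $U$. For the porous medium equation $R(q)=c_m\,q_+^{1/(m-1)}$, and under (U2) we take $R=\mathbf 1_{(0,\infty)}$. We will see that
\begin{equation}\label{eq:ansatz}
\rho_n=R(\psi_n-\Xi_n-V)
\end{equation}
for a solution $\psi_n$ of \eqref{eq:dual}; under (U2) this holds where the argument of $R$ is not zero. The density is thus stored as a finite element function, and its free boundary is a level set that cuts through the cells.

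\begin{definition}[Classical solutions]\label{def:classical}
A curve $\varrho:[0,T]\to\PO$ is a classical solution of \eqref{eq:model} if there are a smooth function $q$ and a smooth compactly supported vector field $v$ on $[0,T]\times\R^d$ with the following properties.
\begin{enumerate}
\item The flow $\Phi_{s,t}$ of $v$ from time $s$ to time $t$ maps $\Omega$ onto itself, and $\varrho(t)=(\Phi_{0,t})_\#\varrho(0)$.
\item $\varrho=R(q)$ on $\Omega$, and $v=-\nabla(q+V+G\varrho)$ on $\Omega_t\coloneqq\{x\in\Omega:\varrho(t,x)>0\}$.
\item The free boundary $\Gamma_t\coloneqq\{x\in\Omega:q(t,x)=U'(0^+)\}$, which may be empty, does not meet $\partial\Omega$, and $\nabla q\ne0$ on $\Gamma_t$.
\item Under (U2), $\dive v=0$ on $\Omega$.
\end{enumerate}
\end{definition}

It is the pressure $q$ that must be smooth up to the free boundary. The density may be only H\"older continuous, or discontinuous. Smooth positive solutions are classical, and so are the Barenblatt profiles, for every $m>1$, at positive times and before they reach $\partial\Omega$. See \cite{DH,KKV} for the smoothness of the pressure of more general solutions. Condition (4) excludes shrinking holes in the congested region.

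We say that the starting values are \emph{exact} if $\rho_n=\varrho(t_n)$ for $n\le M$ and $w_M^j=J_h\omega_M^j$, where
\begin{equation}\label{eq:omega}
\omega_n^j\coloneqq\frac1\tau\big(\Phi_{t_n,t_{n-j+1}}-\Phi_{t_n,t_{n-j}}\big).
\end{equation}

\begin{theorem}\label{th:order}
Assume \eqref{eq:local} with (U1) or (U2), and let $\varrho$ be a classical solution. There are $C,\tau_1>0$ such that, for all $\tau\le\tau_1$ and all $h\le1$, the scheme with exact starting values satisfies
\[
\max_{t_n\le T}\|\rho_n-\varrho(t_n)\|_{L^1(\Omega)}\le C(\tau^p+h^r).
\]
\end{theorem}

Proposition \ref{prop:error} gives the same order for the velocity and allows inexact starting values. In Theorem \ref{th:systems} we extend the estimate to systems, including incompressible multiphase flows. Our last result requires no regularity of the solution and applies to general energies \eqref{eq:energy}.

\begin{theorem}\label{th:evi}
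Let $\Ec$ be $\lambda$-convex along $W_2$ geodesics for some $\lambda\in\R$, and let $\Ec(\rho_0)<\infty$. Start the scheme with $\rho_0=\dots=\rho_M$ and $w_M^j=0$, and set $\rho_{\tau,h}(t)=\rho_n$ for $t\in[t_n,t_{n+1})$. As $\tau$ and $h$ tend to zero, in any manner, $\rho_{\tau,h}$ converges in $W_2$, uniformly on $[0,T]$, to the unique absolutely continuous curve $\varrho$ such that $\varrho(0)=\rho_0$ and, for all $\nu\in\PO$,
\begin{equation}\label{eq:evi}
\frac{\mathrm d}{\mathrm dt}\frac12W_2^2(\varrho(t),\nu)+\frac\lambda2W_2^2(\varrho(t),\nu)\le\Ec(\nu)-\Ec(\varrho(t))\quad\text{for a.e.\ }t.
\end{equation}
Moreover, $\Ec(\rho_{\tau,h}(t))\to\Ec(\varrho(t))$ for every $t$.
\end{theorem}

\subsection{Relation with earlier work and implementation issues}

Higher-order variants of the JKO scheme were proposed in \cite{LT,MP,GNT,HEG}, and a variational particle method based on BDF2 appears in \cite{WW}. Matthes and Plazotta \cite{MP} proved the rate $\sqrt\tau$ for their BDF2 scheme. Chu and Jacobs \cite{CJ} proved the rate $\tau^2$ for a time-discrete Lagrangian scheme, when the lift of the energy to $L^2$ is of class $C^{1,1}$. This assumption excludes the internal energies considered here.

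Among fully discrete methods, the closest in purpose are the finite volume schemes of \cite{GNT} and of Canc\`es, Monsaingeon and Natale \cite{CMN}. The latter is proved to converge for the linear Fokker--Planck equation, and its second order is observed numerically. Fu, Osher and Li \cite{FOL} combine high-order finite elements with a first-order variational time step. The Lagrangian scheme of \cite{JMO} converges if the discrete solutions are assumed to stay smooth. The JKO scheme restricted to measures on a grid converges when $h/\tau\to0$, and this condition is sharp \cite{HS}. To our knowledge, no error estimate of second order in time and space was available for a fully discrete scheme of JKO type.

Several ingredients come from earlier work. Moment relaxations of optimal transport were studied by Alfonsi, Coyaud, Ehrlacher and Lombardi \cite{ACEL}; see also \cite{DNP}, where the prescribed marginal of a JKO step is relaxed. The dual JKO problem is the basis of the algorithm of \cite{JLL}. Formula \eqref{eq:ansatz} is an ansatz in entropy variables, as in \cite{Egger,BPS}. The update \eqref{eq:update} is of Lagrange--Galerkin type \cite{Pironneau}. The relative energy, and the condition on $U'''$ in (U1), are used in \cite{LaTz} and, for a particle method, by Gallou\"et, M\'erigot and Natale \cite{GMN}.

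Our analysis adds two observations. First, the relative energy inequality follows from minimality alone, by comparison with the previous iterate transported by the exact flow. It therefore survives the relaxation \eqref{eq:moments} and needs no regularity of the discrete solution. Second, by \eqref{eq:product}, the transported measure and the new density define the same norm on $Z_h$. The velocity can then be passed from one to the other without amplifying its error, even in cells that are almost empty.

A step requires solving \eqref{eq:dual}, and then $M$ linear systems with the same mass matrix. For $r=2$ and a polyhedral domain, evaluating $\psi^c$ amounts to minimizing quadratic polynomials in $d$ variables, cell by cell. As is customary for Lagrange--Galerkin methods, we assume that integrals are computed exactly. We do not analyze quadrature errors, and we report no numerical experiments.

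\section{Preliminaries and notation}

We write $\langle\chi,\mu\rangle=\int\chi\ed\mu$ and $\|\cdot\|_\mu=\|\cdot\|_{L^2(\mu)}$, and we identify absolutely continuous measures with their densities. Uniform norms and Lipschitz constants are taken on $\Omega$. Constants $C,c>0$ do not depend on $\tau$, $h$ or $n$. For $f$ and $\xi$ smooth on $\R^d$, the standard interpolation estimates give
\begin{equation}\label{eq:interp}
\|f-I_hf\|_\infty+\Lip(f-I_hf)\le Ch^r\|f\|_{C^{r+1}},\qquad\|\xi-J_h\xi\|_\infty\le Ch^r\|\xi\|_{C^r},
\end{equation}
where the norms on the right are taken on a fixed ball containing the meshes. The operator $I_h$ is uniformly bounded on $C^0$ and from $C^1$ to $W^{1,\infty}$. Applying these facts in each variable, we get, for $x,x',y\in\Omega$,
\begin{equation}\label{eq:kernel}
\|G_h-G\|_\infty+\Lip\big((G_h-G)(\cdot,y)\big)\le Ch^r,\qquad\Lip\big(G_h(x,\cdot)-G_h(x',\cdot)\big)\le C|x-x'|.
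\end{equation}

Condition \eqref{eq:order} implies $\sum_{j=0}^Ma_j=1$. Together with \eqref{eq:weights}, this gives
\[
\kappa\coloneqq\frac{a_0}2-A>0,\qquad\text{and we set}\quad\theta\coloneqq\frac{\kappa}{2(M+1)}.
\]

\begin{lemma}\label{lem:weights}
For every $p\ge1$ there are weights satisfying \eqref{eq:order} and \eqref{eq:weights}.
\end{lemma}

\begin{proof}
Let $f$ have degree at most $p$. Then $g(s)=f(s)-f(s-1)$ has degree at most $p-1$, and $f'(0)=g(0)+\sum_{k=1}^{p-1}\alpha_kg^{(k)}(0)$, where the $\alpha_k$ are the Taylor coefficients of $z/(1-e^{-z})$. For an integer $L\ge1$, interpolation at $0,-L,\dots,-(p-1)L$ gives $g^{(k)}(0)=L^{-k}\sum_{i=0}^{p-1}c_{ki}\,g(-iL)$, with $c_{ki}$ independent of $L$. We obtain \eqref{eq:order} with $a_0=1+O(1/L)$ and $A=O(1/L)$. Hence \eqref{eq:weights} holds for $L$ large. Zero weights can be appended so that $M\ge p$.
\end{proof}

\section{Analysis of the scheme}\label{sec:analysis}

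In this section we prove Theorem \ref{th:structure}, and then an error estimate for every solution that is stable in relative energy. The functional $\Fc$ need not be of the form \eqref{eq:local}.

\subsection{Well-posedness and energy estimate}

\begin{lemma}\label{lem:dual}
Problems \eqref{eq:scheme} and \eqref{eq:dual} have solutions and the same value. In the case \eqref{eq:local} with (U1) or (U2), there is a solution $\psi_n$ of \eqref{eq:dual} such that $\psi_n-\Xi_n-V\in\partial U(\rho_n)$ a.e.
\end{lemma}

\begin{proof}
For $m\in X_h^*$, let $\mathcal V(m)$ be the infimum of $\Jc_n$ when the difference between the two sides of \eqref{eq:moments} is required to equal $m(\chi)$. By compactness, the infimum is attained when finite, and $\mathcal V$ is lower semicontinuous. It is also convex. Let $\bar\rho$ have finite energy and support $\Omega$. The pair $(\bar\rho,\rho_{n-1}\otimes\bar\rho)$ shows that $\mathcal V(0)<\infty$. The identity $\mathcal V(0)=\mathcal V^{**}(0)$ is the equality of the two values.

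The functional in \eqref{eq:dual} is concave, continuous, and invariant under the addition of constants to $\psi$. It is bounded above by $C_n-\langle\psi-\min\psi,\bar\rho\rangle$, with $C_n$ independent of $\psi$. Since $X_h$ has finite dimension and $\bar\rho$ has full support, the last bracket is at least a positive multiple of $\max\psi-\min\psi$. So there is a maximizer $\psi_n$.

Equality of the values implies that $\gamma_n$ is concentrated on the pairs $(y,x)$ for which $x$ attains the minimum in $\psi_n^c(y)$, and that $\rho_n$ minimizes $\Fc-\langle\psi_n-\Xi_n,\cdot\rangle$ on $\PO$. In the case \eqref{eq:local}, the value of the latter problem is a convex function of the prescribed mass, finite near $1$. The mass constraint therefore has a Lagrange multiplier, which we add to $\psi_n$. Then $\rho_n$ minimizes the integrand pointwise, which is the last assertion.
\end{proof}

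This proves \eqref{eq:ansatz}. It also shows that $\Fc^*(\psi-\Xi_n)$ can be replaced by $\int_\Omega U^*(\psi-\Xi_n-V)$ in \eqref{eq:dual}. We turn to the update of the velocities.

\begin{lemma}\label{lem:proj}
For every $f\in L^2(\gamma_n;\R^d)$ there is $w\in Z_h$, unique $\rho_n$-a.e., such that $\int w\cdot z\ed\rho_n=\int f\cdot z(x)\ed\gamma_n$ for all $z\in Z_h$. For every smooth vector field $\xi$,
\begin{equation}\label{eq:proj}
\|w-\xi\|_{\rho_n}\le\|f-\xi(x)\|_{\gamma_n}+2\|\xi-J_h\xi\|_\infty.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:product} and \eqref{eq:moments}, $\int z\cdot z'\ed\rho_n=\int z(x)\cdot z'(x)\ed\gamma_n$ for $z,z'\in Z_h$. The equation thus says that $w(x)$ is the orthogonal projection of $f$ onto $\{z(x):z\in Z_h\}$ in $L^2(\gamma_n)$. This gives existence and uniqueness, and also
\[
\|w-J_h\xi\|_{\rho_n}=\|w(x)-J_h\xi(x)\|_{\gamma_n}\le\|f-J_h\xi(x)\|_{\gamma_n}.\qedhere
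\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Only \eqref{eq:dissipation} remains to be proved. By \eqref{eq:proj} with $\xi=0$ and induction,
\begin{equation}\label{eq:wbound}
\|w_n^j\|_{\rho_n}\le D_{n+1-j}\quad(n\ge M),\qquad\|b_n\|_{\rho_{n-1}}\le\sum_{j=1}^M|a_j|D_{n-j}\quad(n>M).
\end{equation}
By \eqref{eq:moments} if $n>M$, and by the definition of $D_n$ if $1\le n\le M$,
\begin{equation}\label{eq:increment}
|\langle\chi,\rho_n-\rho_{n-1}\rangle|\le\tau D_n\Lip\chi\qquad\text{for all }\chi\in X_h.
\end{equation}
With \eqref{eq:kernel} this gives $\Lip\big(G_h(\rho_n-\rho_{n-1})\big)\le C\tau D_n$. The coefficients in $\Xi_n$ have sum one, so that
\begin{equation}\label{eq:Xi}
\Lip(\Xi_n-G_h\rho_{n-1})+\Lip(\Xi_n-G_h\rho_n)\le C\tau\sum_{j=0}^MD_{n-j}.
\end{equation}
The increment of the interaction energy is $\frac12\langle G_h(\rho_n+\rho_{n-1}),\rho_n-\rho_{n-1}\rangle$. Hence
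\begin{equation}\label{eq:Eh}
\Ec_h(\rho_n)-\Ec_h(\rho_{n-1})\le\Fc(\rho_n)-\Fc(\rho_{n-1})+\langle\Xi_n,\rho_n-\rho_{n-1}\rangle+C_G\tau^2\sum_{j=0}^MD_{n-j}^2,
\end{equation}
where $C_G=0$ if $G=0$. Now compare $(\rho_n,\gamma_n)$ with the pair $(\rho_{n-1},(\Id,\Id)_\#\rho_{n-1})$ in \eqref{eq:scheme}. If $C_G\tau\le\theta$, then \eqref{eq:wbound}, \eqref{eq:Eh} and Young's inequality give
\[
\Ec_h(\rho_n)+\tau\Big(\frac{a_0-A}2-\theta\Big)D_n^2\le\Ec_h(\rho_{n-1})+\tau\sum_{j=1}^M\Big(\frac{|a_j|}2+\theta\Big)D_{n-j}^2.
\]
This is \eqref{eq:dissipation} with $g_j=\sum_{i=j}^M(|a_i|/2+\theta)$, because $(a_0-A)/2-\theta-g_1=\kappa/2$.
\end{proof}

\subsection{Error estimate in relative energy}

Let $v$ and $\varrho$ satisfy item (1) of Definition \ref{def:classical}, with $\Fc(\varrho(t))<\infty$. Let $\pi$ be a smooth function on $[0,T]\times\R^d$, which plays the role of $\delta\Fc/\delta\rho$. We set $\Pi=\pi+G\varrho$. This function is smooth, since $G\varrho(t)=\int G(\cdot,\Phi_{0,t}(y))\ed\varrho(0)(y)$. The relative energy is
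\[
\Hc_t(\mu)\coloneqq\Fc(\mu)-\Fc(\varrho(t))-\langle\pi(t),\mu-\varrho(t)\rangle.
\]

\begin{definition}[Stable solutions]\label{def:stable}
The triple $(\varrho,v,\pi)$ is stable if, for all $0\le s\le t\le T$ and all $\mu\in\PO$ of finite energy,
\begin{itemize}
\item[(S1)] $\|\mu-\varrho(t)\|_{L^1}^2\le C\Hc_t(\mu)$;
\item[(S2)] $\|(v+\nabla\Pi)(t)\circ\Phi_{s,t}\|_\mu^2\le C\Hc_s(\mu)$;
\item[(S3)] there is $\nu\in\PO$ such that
\[
\Hc_t(\nu)\le\big(1+C(t-s)\big)\Hc_s(\mu),\qquad W_2^2\big(\nu,(\Phi_{s,t})_\#\mu\big)\le C(t-s)^2\Hc_s(\mu).
\]
\end{itemize}
\end{definition}

Taking $s=t$ and $\mu=\varrho(t)$ in (S2) gives $v=-\nabla\Pi$ on the support of $\varrho$, which is the equation. From now on we write $\varrho_n,v_n,\pi_n,\Pi_n$ for the values at time $t_n$, and
\[
\Phi_n=\Phi_{t_{n-1},t_n},\qquad H_n=\Hc_{t_n}(\rho_n),\qquad e=\frac{x-\Phi_n(y)}\tau,\qquad e_n=\|e\|_{\gamma_n}\quad(n>M).
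\]
Thus $e$ is the error on the velocity of a particle during step $n$. The starting error $\varepsilon_0$ is defined by
\[
\varepsilon_0^2=\max_{n\le M}H_n+\tau\sum_{j=1}^M\|w_M^j-\omega_M^j\|_{\rho_M}^2.
\]
Exact starting values give $\varepsilon_0\le Ch^r$.

\begin{proposition}\label{prop:error}
Let $(\varrho,v,\pi)$ be stable. There are $C,\tau_1>0$ such that, for $\tau\le\tau_1$, $h\le1$ and $t_N\le T$,
\begin{equation}\label{eq:error}
H_N+\tau\sum_{n=M+1}^Ne_n^2\le C(\varepsilon_0+\tau^p+h^r)^2.
\end{equation}
Property (S3) is needed only for $(s,t,\mu)=(t_{n-1},t_n,\rho_{n-1})$ with $M<n\le N$.
\end{proposition}

\begin{proof}
\emph{Step 1: the stored velocities.} The fields $\omega_n^j$ in \eqref{eq:omega} are time averages of $v(s)\circ\Phi_{t_n,s}$, so all their derivatives are bounded uniformly in $\tau$. By the group property of the flow, and by \eqref{eq:order} and Taylor's formula along a trajectory, for $n>M$ we have
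\begin{equation}\label{eq:exact}
\omega_n^1\circ\Phi_n=\frac{\Phi_n-\Id}\tau,\qquad\omega_n^{j+1}\circ\Phi_n=\omega_{n-1}^j,\qquad\sum_{j=0}^Ma_j\omega_n^{j+1}=v_n+O(\tau^p).
\end{equation}
Let $\eta_n^j=\|w_n^j-\omega_n^j\|_{\rho_n}$. We apply \eqref{eq:proj} with $\xi=\omega_n^j$, and we use \eqref{eq:exact} and the bound $|\omega_n^j(x)-\omega_n^j(\Phi_n(y))|\le C\tau|e|$. This gives
\[
\eta_n^1\le e_n+C\tau e_n+Ch^r,\qquad\eta_n^{j+1}\le\eta_{n-1}^j+C\tau e_n+Ch^r.
\]
Set $e_{M+1-j}=\eta_M^j$ for $1\le j\le M$. Iterating at most $M$ times, we obtain, for $n>M$,
\begin{equation}\label{eq:Theta}
\Theta_n\coloneqq\sum_{j=1}^M|a_j|\eta_{n-1}^j\le\sum_{j=1}^M(|a_j|+C\tau)e_{n-j}+Ch^r.
\end{equation}

\emph{Step 2: expansion of the functional.} Let $\zeta_n=\pi_n-I_h\pi_n$, and define
\[
\widetilde\Hc_n(\mu)=\Hc_{t_n}(\mu)+\langle\zeta_n,\mu-\varrho_n\rangle,\qquad\Lambda_n=I_h\pi_n+\Xi_n,\qquad S_n=\tau^p+h^r+\sum_{j=1}^MH_{n-j}^{1/2}.
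\]
So $\widetilde\Hc_n$ is the relative energy with $I_h\pi_n$ in place of $\pi_n$. Write $\bar x=\Phi_n(y)$. Since $\Lambda_n\in X_h$, the constraint \eqref{eq:moments} shows that every admissible pair satisfies
\begin{equation}\label{eq:split}
\Jc_n(\rho,\gamma)=m_n+\widetilde\Hc_n(\rho)+\int\Big(\Lambda_n(x)-\Lambda_n(\bar x)+\tau\ell_n(y,x)-\tau\ell_n(y,\bar x)\Big)\ed\gamma,
\end{equation}
where the number $m_n$ does not depend on $(\rho,\gamma)$.

We have $\Lambda_n-\Pi_n=-\zeta_n+(\Xi_n-G\varrho_n)$. In $\Xi_n$, replace $\rho_{n-j}$ by $\varrho_{n-j}$ using (S1), and then $G_h$ by $G$ using \eqref{eq:kernel}. What remains is the polynomial extrapolation of order $p$ of the smooth function $G\varrho$. Hence $\Lip(\Lambda_n-\Pi_n)\le CS_n$. As $x-\bar x=\tau e$, it follows that
\[
\Lambda_n(x)-\Lambda_n(\bar x)=\tau\nabla\Pi_n(\bar x)\cdot e+O\big(\tau^2|e|^2+\tau S_n|e|\big).
\]
On the other hand, by \eqref{eq:exact},
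\begin{align*}
\ell_n(y,x)-\ell_n(y,\bar x)&=\frac{a_0}2|e|^2+\big(a_0\omega_n^1(\bar x)-b_n(y)\big)\cdot e\\
&=\frac{a_0}2|e|^2+\Big(v_n(\bar x)+\sum_{j=1}^Ma_j(w_{n-1}^j-\omega_{n-1}^j)(y)+O(\tau^p)\Big)\cdot e.
\end{align*}
By (S2), $\|(v_n+\nabla\Pi_n)(\bar x)\|_{\rho_{n-1}}\le CS_n$. Inserting these three estimates in \eqref{eq:split}, we find, for every admissible pair of finite energy,
\begin{equation}\label{eq:expansion}
\Big|\Jc_n(\rho,\gamma)-m_n-\widetilde\Hc_n(\rho)-\frac{a_0}2\tau\|e\|_\gamma^2\Big|\le\tau\|e\|_\gamma\big(\Theta_n+CS_n+C\tau\|e\|_\gamma\big).
\end{equation}

\emph{Step 3: the competitor.} Let $\nu$ be given by (S3) for $\mu=\rho_{n-1}$. Let $\gamma$ be the plan that moves $y$ to $\Phi_n(y)$ and then transports $(\Phi_n)_\#\rho_{n-1}$ optimally to $\nu$. The pair $(\nu,\gamma)$ is admissible, and $\|e\|_\gamma\le CS_n$. Since $\varrho_n=(\Phi_n)_\#\varrho_{n-1}$,
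\begin{align*}
\widetilde\Hc_n(\nu)={}&\Hc_{t_n}(\nu)+\langle\zeta_{n-1},\rho_{n-1}-\varrho_{n-1}\rangle\\
&+\langle\zeta_n,\nu-(\Phi_n)_\#\rho_{n-1}\rangle+\langle\zeta_n\circ\Phi_n-\zeta_{n-1},\rho_{n-1}-\varrho_{n-1}\rangle.
\end{align*}
Applying \eqref{eq:interp} to $\pi_n$ and to $\pi_n-\pi_{n-1}$ gives $\Lip\zeta_n\le Ch^r$ and $\|\zeta_n\circ\Phi_n-\zeta_{n-1}\|_\infty\le C\tau h^r$. By (S3) and (S1), the last two terms are at most $C\tau h^rH_{n-1}^{1/2}$. With $\widetilde H_n\coloneqq\widetilde\Hc_n(\rho_n)$, we conclude that $\widetilde\Hc_n(\nu)\le\widetilde H_{n-1}+C\tau S_n^2$.

\emph{Step 4: summation.} We use \eqref{eq:expansion} on both sides of $\Jc_n(\rho_n,\gamma_n)\le\Jc_n(\nu,\gamma)$ and get
\[
\widetilde H_n+\frac{a_0}2\tau e_n^2\le\widetilde H_{n-1}+\tau e_n(\Theta_n+CS_n+C\tau e_n)+C\tau S_n(\Theta_n+S_n).
\]
For $\tau$ small, \eqref{eq:Theta} and Young's inequality yield
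\[
\widetilde H_n+\tau\Big(\frac{a_0-A}2-\theta\Big)e_n^2\le\widetilde H_{n-1}+\tau\sum_{j=1}^M\Big(\frac{|a_j|}2+\theta\Big)e_{n-j}^2+C\tau S_n^2.
\]
By (S1), $|\widetilde H_n-H_n|\le Ch^rH_n^{1/2}\le\frac12H_n+Ch^{2r}$. Summing over $M<n\le N$, we obtain
\[
\frac12H_N+\frac\kappa2\tau\sum_{n=M+1}^Ne_n^2\le C(\varepsilon_0+\tau^p+h^r)^2+C\tau\sum_{n<N}H_n.
\]
The same inequality holds for all smaller values of $N$, and the discrete Gr\"onwall lemma gives \eqref{eq:error}.
\end{proof}

\begin{remark}
The proof uses minimality only in Step 4. If $(\rho_n,\gamma_n)$ is admissible and minimizes $\Jc_n$ up to $\tau\varepsilon^2$, then \eqref{eq:error} holds with $\varepsilon_0+\varepsilon$ in place of $\varepsilon_0$.
\end{remark}

\section{Free boundaries and multiphase flows}

We now verify the conditions of Definition \ref{def:stable}. For scalar equations the competitor in (S3) is the transported measure itself. For systems the species move with different velocities, and the competitor has to be regularized.

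\subsection{Degenerate diffusion and hard congestion}

\begin{proposition}\label{prop:classical}
Under (U1) or (U2), every classical solution is stable, with $\pi=q+V$ and $\nu=(\Phi_{s,t})_\#\mu$.
\end{proposition}

\begin{proof}
Since $q\in\partial U(\varrho)$, we have
\[
\Hc_t(\mu)=\int_\Omega B(\mu,q(t)),\qquad B(a,q)\coloneqq U(a)+U^*(q)-aq\ge0.
\]
The flow carries $\Omega_s$ onto $\Omega_t$ and $\Gamma_s$ onto $\Gamma_t$. If the free boundary is not empty, then $\partial_tq+v\cdot\nabla q=0$ on $\Gamma_t$, and $|q|\ge c\dist(\cdot,\Gamma_t)$ on $\Omega$ by item (3) of Definition \ref{def:classical} and compactness. Moreover, $v+\nabla\Pi$ vanishes on the closure of $\Omega_t$. In this case we thus have
\begin{equation}\label{eq:vacuum}
|\partial_tq+v\cdot\nabla q|\le C|q|,\qquad|v+\nabla\Pi|^2\le Cq_-\qquad\text{on }\Omega,
\end{equation}
where $q_-=\max\{-q,0\}$. If the free boundary is empty, then (U1) holds and $\Omega_t=\Omega$.

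\emph{Proof of (S3).} Fix $s$ and $y\in\Omega\setminus\Gamma_s$, and let $J(t)=\det D\Phi_{s,t}(y)$. All functions below are evaluated at $(t,\Phi_{s,t}(y))$, so that $J'=J\dive v$. At this point the density of $(\Phi_{s,t})_\#\mu$ is $a=\mu(y)/J$. Let $f(t)=JB(a,q)$. The integral of $f(t)$ with respect to $y$ is $\Hc_t((\Phi_{s,t})_\#\mu)$, so it suffices to prove $|f'|\le Cf$.

Under (U2) we have $J=1$ and $f=(1-a)q_++aq_-$, with $a\in[0,1]$ constant. The claim follows from \eqref{eq:vacuum}.

Under (U1), let $P(a)=aU'(a)-U(a)$, with $P(0)=0$. Then $(JU(a))'=-JP(a)\dive v$. Also $P'(a)=aU''(a)$, so that $|P''|\le CU''$. If $y\in\Omega_s$, then $\varrho=\varrho(s,y)/J$ and $B(a,q)=U(a)-U(\varrho)-U'(\varrho)(a-\varrho)$. Since $J(a-\varrho)$ is constant,
\[
f'=-J\big(P(a)-P(\varrho)-P'(\varrho)(a-\varrho)\big)\dive v,
\]
and $|f'|\le Cf$ by Taylor's formula with integral remainder. If $y\notin\Omega_s$, then $U'(0^+)=0$ and $f=JU(a)+\mu(y)|q|$, where both terms are nonnegative. Since $U''$ is integrable near zero, $\liminf_{a\to0}P'(a)=0$. Integrating $|P''|\le CU''$ twice gives $0\le P\le CU$. With \eqref{eq:vacuum} we get $|f'|\le Cf$ again.

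\emph{Proof of (S2).} There is nothing to prove if the free boundary is empty. Otherwise $B(a,q)\ge aq_-$, and \eqref{eq:vacuum} gives $\|(v+\nabla\Pi)(t)\|_\nu^2\le C\Hc_t(\nu)\le C\Hc_s(\mu)$.

\emph{Proof of (S1).} We first show that, for some $\varepsilon_1>0$ and uniformly in $t$,
\begin{equation}\label{eq:layer}
\int_\Omega\big(R(q+\varepsilon)-R(q-\varepsilon)\big)\le C_1\varepsilon\qquad\text{for }0\le\varepsilon\le\varepsilon_1.
\end{equation}
The function $R$ is nondecreasing, and it is locally Lipschitz away from $U'(0^+)$. This settles the case without free boundary. Otherwise choose $\varepsilon_1$ so that $|\nabla q|\ge c$ on $\Omega\cap\{|q|\le2\varepsilon_1\}$. Outside this set the integrand is at most $C\varepsilon$. The image under $q(t,\cdot)$ of the Lebesgue measure on this set has a bounded density. Its contribution is therefore at most
\[
C\int_{-2\varepsilon_1}^{2\varepsilon_1}\big(R(\sigma+\varepsilon)-R(\sigma-\varepsilon)\big)\ed\sigma\le2C\varepsilon R(3\varepsilon_1),
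\]
which proves \eqref{eq:layer}. Now let $\chi$ be the sign of $\mu-\varrho$. From $(q+\varepsilon\chi)\mu\le U(\mu)+U^*(q+\varepsilon\chi)$ and \eqref{eq:layer} we obtain
\[
\varepsilon\|\mu-\varrho\|_{L^1}\le\Hc_t(\mu)+\int_\Omega\big(U^*(q+\varepsilon\chi)-U^*(q)-\varepsilon\chi R(q)\big)\le\Hc_t(\mu)+C_1\varepsilon^2.
\]
We may assume $C_1\ge1/\varepsilon_1$. Then $\varepsilon=\|\mu-\varrho\|_{L^1}/(2C_1)$ is allowed, and (S1) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:order}]
Combine Propositions \ref{prop:error} and \ref{prop:classical} with (S1).
\end{proof}

\subsection{Systems and incompressible multiphase flows}

Consider $I$ species with fixed masses and viscosities $\beta_1,\dots,\beta_I>0$. We take $G=0$ and $\Fc(\rho)=\int_\Omega U(\rho)+V\cdot\rho$, where $V$ is smooth and $U:\R^I\to(-\infty,+\infty]$ is lower semicontinuous and strongly convex, with domain contained in $[0,\infty)^I$. Let $\mathbb A$ be the affine hull of this domain, and $\mathbb L$ the linear space parallel to $\mathbb A$. The gradient flow is
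\begin{equation}\label{eq:system}
\partial_t\varrho^i+\dive(\varrho^iv^i)=0,\qquad\beta_iv^i=-\nabla\pi^i,\qquad\pi-V\in\partial U(\varrho)\qquad\text{on }\Omega.
\end{equation}
For $\mathbb A=\R^I$ this is a cross-diffusion system. For $\mathbb A=\{\sum_i\rho^i=1\}$ it is a model of incompressible immiscible flow as in \cite{CGM,GNT}, with capillary potential $U$ and phase pressures $\pi^i-V^i$. In general these energies are not displacement convex.

We regard $\rho$ as a measure on the disjoint union of $I$ copies of $\Omega$. The $i$-th copy carries the scalar product $\beta_i\,x\cdot x'$ and its own spaces $X_h$ and $Z_h$, and plans do not move mass between copies. The scheme and the proofs of Section \ref{sec:analysis} are then unchanged, each integral being a sum over the copies.

\begin{theorem}\label{th:systems}
Let $(\varrho,v,\pi)$ be a smooth solution of \eqref{eq:system} such that the flow of each $v^i$ maps $\Omega$ onto itself. Suppose that $\varrho$ takes its values in a relatively open subset $O$ of $\mathbb A\cap(0,\infty)^I$ on which $U$ is smooth. Let $p,r>d/2$, and let every simplex $K$ of the mesh satisfy $|K\cap\Omega|\ge c_0h^d$, with $c_0>0$ fixed. Then, with exact starting values and for $\max\{\tau,h\}$ small enough,
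\[
\max_{t_n\le T}\|\rho_n-\varrho(t_n)\|_{L^2(\Omega)}\le C(\tau^p+h^r).
\]
\end{theorem}

This applies to the second-order scheme in dimension at most three.

\begin{proof}
Fix $\delta>0$ such that the closed $\delta$-neighborhood in $\mathbb A$ of the range of $\varrho$ lies in $O$. For $z$ in this range and $f\in\mathbb L$, let $B_z(f)=U(z+f)-U(z)-\nabla U(z)\cdot f$, where the gradient is taken along $\mathbb L$. Then $B_z(f)\ge c|f|^2$ and $\Hc_t(\mu)=\int_\Omega B_{\varrho(t)}(\mu-\varrho(t))$. So $\Hc_t$ controls the squared $L^2$ distance, and (S1) holds. Property (S2) is trivial, by the second equation in \eqref{eq:system}.

Partition $\Omega$ into the Voronoi cells of a maximal $\tau$-separated subset. They are convex, with diameter at most $2\tau$ and volume at least $c\tau^d$. Let $\mathsf S$ be the operator that averages on each cell.

\emph{Step 1: (S3) holds for $t=s+\tau$ whenever $f=\mu-\varrho(s)$ satisfies $\|\mathsf Sf\|_\infty\le\delta$.} If $x$ and $x'$ lie in the same cell, then $z=\varrho(s,x)$ and $z'=\varrho(t,x')$ satisfy $|z-z'|\le C_2\tau$. Let $L=C_2/\delta$, and suppose $L\tau\le1$. We claim that
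\begin{equation}\label{eq:shrink}
B_{z'}\big((1-L\tau)g\big)\le(1+C\tau)B_z(g)\qquad\text{for all }g\in\mathbb L.
\end{equation}
If $|g|\le\delta$, the left-hand side is at most $B_{z'}(g)$, and \eqref{eq:shrink} follows from Taylor's formula. If $|g|>\delta$, we write
\[
z'+(1-L\tau)g=(1-L\tau)(z+g)+L\tau z'',\qquad z''=z+\frac{z'-z}{L\tau},\qquad|z''-z|\le\delta.
\]
By convexity of $U$, the left-hand side of \eqref{eq:shrink} is at most $B_z(g)+C\tau(1+|g|)$. Since $1+|g|\le CB_z(g)$, the claim is proved.

Set $\nu=\varrho(t)+(1-L\tau)\mathsf Sf$. It has the prescribed masses, and each $\nu^i$ is bounded below by a positive constant. Jensen's inequality on each cell and \eqref{eq:shrink} give $\Hc_t(\nu)\le(1+C\tau)\Hc_s(\mu)$. Next, for each species, omitting its index,
\[
(\Phi_{s,t})_\#\mu-\nu=\big((\Phi_{s,t})_\#f-f\big)+(f-\mathsf Sf)+L\tau\mathsf Sf.
\]
When tested against $\chi\in H^1(\Omega)$, each of the three terms is at most $C\tau\|f\|_{L^2}\|\nabla\chi\|_{L^2}$. For the first we use $\|\chi\circ\Phi_{s,t}-\chi\|_{L^2}\le C\tau\|\nabla\chi\|_{L^2}$. For the other two we use Poincar\'e's inequality on the convex cells and on $\Omega$. Hence $(\Phi_{s,t})_\#\mu-\nu=\dive F$, with no flux through $\partial\Omega$ and $\|F\|_{L^2}\le C\tau\|f\|_{L^2}$. As in \cite{Peyre}, consider the curve $(1-\sigma^2)(\Phi_{s,t})_\#\mu+\sigma^2\nu$, $\sigma\in[0,1]$. It has flux $2\sigma F$ and density at least $c\sigma^2$. The Benamou--Brenier formula gives
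\[
W_2^2\big(\nu,(\Phi_{s,t})_\#\mu\big)\le C\|F\|_{L^2}^2\le C\tau^2\Hc_s(\mu).
\]

\emph{Step 2: there is $c_1>0$ such that, for $h$ small and $n>M$, the bound $H_n\le c_1\max\{\tau,h\}^d$ implies $\|\mathsf S(\rho_n-\varrho_n)\|_\infty\le\delta$.} Let $f=\rho_n-\varrho_n$. If $\tau\ge h$, the assertion follows from $\|\mathsf Sf\|_\infty\le C\tau^{-d/2}\|f\|_{L^2}$.

Let $\tau<h$. The mass constraints have Lagrange multipliers, because $\Fc$ stays finite when a small constant vector of $\mathbb L$ is added to $\varrho(0)$. As in Lemma \ref{lem:dual}, there is thus $\psi_n\in X_h^I$ with $\psi_n-V\in\partial U(\rho_n)$. Let $\varphi$ be the orthogonal projection of $\psi_n-I_h\pi_n$ onto $\mathbb L$, and let $0<\delta'\le\delta$. Where $|f|\le\delta'$, the projection of $\psi_n-\pi_n$ equals $\nabla U(\rho_n)-\nabla U(\varrho_n)$, so that $|\varphi|\le C(\delta'+h)$. If $c_1$ is small in terms of $\delta'$, the set $\{|f|>\delta'\}$ has measure at most $c_0h^d/2$. On each simplex, the polynomial $\varphi$ is then bounded by $C(\delta'+h)$ on a fixed fraction of the volume. By the Remez inequality \cite{BG}, the same bound holds on the whole simplex, with a constant depending only on the degree, the dimension and this fraction. Strong convexity of $U$ now gives $\|f\|_\infty\le C(\delta'+h)$, which is at most $\delta$ for $\delta'$ and $h$ small.

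\emph{Step 3: induction.} Property (S3) holds for $\mu=\rho_M$ by Step 1, since $f=0$. Suppose that it holds for $\rho_M,\dots,\rho_{n-1}$, with the constants of Step 1. Proposition \ref{prop:error} gives $H_n\le C(\tau^p+h^r)^2$, with $C$ independent of $n$. Since $p,r>d/2$, this is at most $c_1\max\{\tau,h\}^d$ when $\max\{\tau,h\}$ is small. By Steps 2 and 1, (S3) holds for $\rho_n$ as well. The bound on $H_n$ therefore holds as long as $t_n\le T$.
\end{proof}

\section{Convergence to the EVI flow}

We prove Theorem \ref{th:evi}. Replacing the second marginal of $\gamma_n$ by $\rho_n$ changes the distance to a test measure, and a direct derivation of a discrete EVI would accumulate this error over $T/\tau$ steps. We pass to the limit in an energy inequality instead.

We recall three facts from \cite{AGS}. If $\Ec(\mu)<\infty$, let $T_\mu^\nu$ be the optimal map from $\mu$ to $\nu$. A field $\xi\in L^2(\mu;\R^d)$ belongs to $\partial\Ec(\mu)$ if
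\begin{equation}\label{eq:subdiff}
\Ec(\nu)\ge\Ec(\mu)+\int\xi\cdot(T_\mu^\nu-\Id)\ed\mu+\frac\lambda2W_2^2(\mu,\nu)\qquad\text{for all }\nu\in\PO.
\end{equation}
We denote by $\xi^\top$ the projection of $\xi$ onto the closure in $L^2(\mu;\R^d)$ of the smooth gradients. This closure contains $T_\mu^\nu-\Id$ \cite[Section 8.5]{AGS}.
\begin{itemize}
\item[(F1)] If $\hat\mu$ minimizes $\Ec+W_2^2(\cdot,\mu)/2\tau$, then $(T_{\hat\mu}^\mu-\Id)/\tau\in\partial\Ec(\hat\mu)$ \cite[Lemma 10.1.2 and Section 10.1.1]{AGS}.
\item[(F2)] Let $\varrho$ be a continuous curve of measures of finite energy, which solves the continuity equation with a velocity $\bar u\in L^2(\varrho\ed t)$. Then $\varrho$ is absolutely continuous and, for a.e.\ $t$, the derivative of $\frac12W_2^2(\varrho,\nu)$ is $-\int\bar u^\top\cdot(T_\varrho^\nu-\Id)\ed\varrho$ \cite[Theorems 8.3.1 and 8.4.7]{AGS}.
\item[(F3)] If moreover $\xi\in L^2(\varrho\ed t)$ and $\xi(t)\in\partial\Ec(\varrho(t))$ for a.e.\ $t$, then $\Ec(\varrho)$ is absolutely continuous in time, with derivative $\int\xi\cdot\bar u^\top\ed\varrho$ \cite[Section 10.1.2]{AGS}.
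\end{itemize}

\begin{proof}[Proof of Theorem \ref{th:evi}]
Solutions of \eqref{eq:evi} are determined by their initial value \cite[Theorem 11.1.4]{AGS}, so we may pass to subsequences.

\emph{Step 1: compactness.} We have $D_n=0$ for $n\le M$, and $\Ec_h$ is bounded below uniformly in $h$. By \eqref{eq:dissipation},
\begin{equation}\label{eq:apriori}
\tau\sum_nD_n^2\le C,\qquad\Fc(\rho_n)\le C.
\end{equation}
For smooth $\chi$, \eqref{eq:increment} applied to $I_h\chi$ gives $|\langle\chi,\rho_n-\rho_m\rangle|\le C_\chi(h+|t_n-t_m|^{1/2})$. By the Arzel\`a--Ascoli argument and the compactness of $\Omega$, a subsequence of $\rho_{\tau,h}$ converges uniformly in $W_2$ to a continuous curve $\varrho$ of bounded energy, with $\varrho(0)=\rho_0$.

\emph{Step 2: comparison with a JKO step.} For $n>M$, let $\hat\rho_n$ minimize $\Ec+W_2^2(\cdot,\rho_{n-1})/2\tau$. Write the optimal map from $\rho_{n-1}$ to $\hat\rho_n$ as $\Id+\tau k_n$, and set $\hat D_n=\|k_n\|_{\rho_{n-1}}$. By (F1) and \eqref{eq:subdiff} with $\nu=\rho_{n-1}$,
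\[
\Ec(\hat\rho_n)\le\Ec(\rho_{n-1})-\tau(1+\lambda\tau/2)\hat D_n^2.
\]
By \eqref{eq:kernel} and \eqref{eq:Xi}, the Lipschitz constant of $\Xi_n-\frac12G(\hat\rho_n+\rho_{n-1})$ is at most $C(h+\tau\hat D_n+\tau\sum_{j=0}^MD_{n-j})$. Therefore
\[
\Fc(\hat\rho_n)-\Fc(\rho_{n-1})+\langle\Xi_n,\hat\rho_n-\rho_{n-1}\rangle\le-\tau\hat D_n^2+C\tau r_n,
\]
where $r_n=(\tau+h)(1+\hat D_n^2+\sum_{j=0}^MD_{n-j}^2)$. We use $\hat\rho_n$ and its optimal plan as a competitor in \eqref{eq:scheme}. With \eqref{eq:Eh} we obtain
\begin{equation}\label{eq:EDI}
\Ec_h(\rho_n)-\Ec_h(\rho_{n-1})+\tau\int Q\big(u,b_n(y),k_n(y)\big)\ed\gamma_n\le C\tau r_n,
\end{equation}
where $Q$ is the quadratic form
\[
Q(u,b,k)=\frac{a_0}2|u|^2-b\cdot u+\Big(1-\frac{a_0}2\Big)|k|^2+b\cdot k.
\]
Since $a_0\le3/2$, the integral in \eqref{eq:EDI} is at least $\frac18\hat D_n^2-C\sum_{j=0}^MD_{n-j}^2$. Summing over $t_n\le T$ and using \eqref{eq:apriori}, we find $\tau\sum_n\hat D_n^2\le C$ for $\tau+h$ small. Hence $\tau\sum_nr_n\to0$.

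\emph{Step 3: the limit velocities.} For $n\le M$, let $\gamma_n=(\Id,\Id)_\#\rho_0$ and $b_n=k_n=0$. Let $\boldsymbol\gamma$ be the measure $\ed t\otimes\gamma_n$ on $[t_{n-1},t_n)\times\Omega\times\Omega$. We regard $u$, $b=b_n(y)$ and $k=k_n(y)$ as elements of $L^2(\boldsymbol\gamma)$, where they are bounded. Along a subsequence there are fields $\bar u,\bar b,\bar k\in L^2(\varrho\ed t)$ such that
\[
\int u\cdot\xi(t,y)\ed\boldsymbol\gamma\longrightarrow\iint\bar u\cdot\xi\ed\varrho\ed t\qquad\text{for all continuous }\xi,
\]
and likewise for $b$ and $k$ \cite[Theorem 5.4.4]{AGS}. The same holds on every subinterval of $[0,T]$. For smooth $\chi$, \eqref{eq:moments} gives
\[
\langle I_h\chi,\rho_n-\rho_{n-1}\rangle=\tau\int\nabla\chi(y)\cdot u\ed\gamma_n+O(\tau hD_n+\tau^2D_n^2).
\]
Hence $\partial_t\varrho+\dive(\varrho\bar u)=0$ on $(0,T)\times\R^d$.

Let $\xi$ be a smooth field, $\xi_n=\xi(t_n,\cdot)$, and $\delta=h+\sqrt\tau$. By \eqref{eq:apriori}, $\|x-y\|_{\gamma_n}\le C\delta$. We iterate \eqref{eq:update} with $z=J_h\xi_n$, and we iterate \eqref{eq:proj}, at most $M$ times. For $n>M$ and $1\le j\le M$ this gives
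\begin{gather*}
\Big|\int w_{n-1}^j\cdot\xi_n\ed\rho_{n-1}-\int u\cdot\xi_{n-j}(y)\ed\gamma_{n-j}\Big|\le C_\xi\delta D_{n-j},\\
\|w_{n-1}^j-\xi_n\|_{\rho_{n-1}}\le\|u-\xi_{n-j}(y)\|_{\gamma_{n-j}}+C_\xi\delta.
\end{gather*}
Recall that $-\sum_{j\ge1}a_j=a_0-1$. The first estimate yields $\bar b=(a_0-1)\bar u$. The second yields
\begin{equation}\label{eq:fluct}
\|b-(a_0-1)\xi\|\le A\|u-\xi\|+o(1),
\end{equation}
where $\xi=\xi(t,y)$ and the norms are those of $L^2(\boldsymbol\gamma)$ restricted to any time interval $[0,t_*]$.

\emph{Step 4: the limit energy inequality.} Fix $t_*\in(0,T]$. Take smooth fields $\xi$ and $\xi'$, and set $z=(u,b,k)$ and $z_0=(\xi,(a_0-1)\xi,\xi')$. Let $X=\|u-\xi\|$ and $Y=\|k-\xi'\|$, on $[0,t_*]$. By \eqref{eq:fluct} and \eqref{eq:weights},
\[
\int Q(z-z_0)\ed\boldsymbol\gamma\ge\Big(\frac{a_0}2-A\Big)X^2-AXY+\Big(1-\frac{a_0}2\Big)Y^2-o(1)\ge\Big(AX-\frac Y2\Big)^2-o(1).
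\]
This remains true if $t_*$ is replaced by the last node before it. The difference $Q(z)-Q(z-z_0)$ is affine in $z$, with continuous coefficients, so its integral passes to the limit. We then let $\xi\to\bar u$ and $\xi'\to\bar k$ in $L^2(\varrho\ed t)$. Summing \eqref{eq:EDI}, we obtain
\[
\limsup\Ec(\rho_{\tau,h}(t_*))+\int_0^{t_*}\!\!\int Q\big(\bar u,(a_0-1)\bar u,\bar k\big)\ed\varrho\ed t\le\Ec(\rho_0).
\]
Now
\[
Q\big(\bar u,(a_0-1)\bar u,\bar k\big)=\Big(1-\frac{a_0}2\Big)|\bar u-\bar k|^2+\bar u\cdot\bar k\ge\frac14|\bar u+\bar k|^2,
\]
and an orthogonal projection does not increase the norm. Therefore
\begin{equation}\label{eq:limitEDI}
\limsup\Ec(\rho_{\tau,h}(t_*))+\frac14\int_0^{t_*}\|\bar u^\top+\bar k^\top\|_{\varrho(t)}^2\ed t\le\Ec(\rho_0).
\end{equation}

\emph{Step 5: $-\bar k(t)\in\partial\Ec(\varrho(t))$ for a.e.\ $t$.} Fix $\nu$ of finite energy, and let $T_n=T_{\hat\rho_n}^\nu\circ(\Id+\tau k_n)$. By (F1), for $n>M$,
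\begin{equation}\label{eq:discretesub}
\Ec(\nu)\ge\Ec(\hat\rho_n)-\int k_n\cdot(T_n-\Id-\tau k_n)\ed\rho_{n-1}+\frac\lambda2W_2^2(\hat\rho_n,\nu).
\end{equation}
We have $\tau\hat D_n\le C\sqrt\tau$. So, if $t\in[t_{n-1},t_n)$ is fixed, $\hat\rho_n\to\varrho(t)$, and the cost of the plan $(\Id,T_n)_\#\rho_{n-1}$ tends to $W_2^2(\varrho(t),\nu)$. By uniqueness of the optimal plan, these plans converge to $(\Id,T_{\varrho(t)}^\nu)_\#\varrho(t)$. For every continuous $\xi$ it follows that
\[
\|T_n(y)-\xi(t,y)\|_{L^2(\boldsymbol\gamma)}\longrightarrow\|T_{\varrho(t)}^\nu-\xi\|_{L^2(\varrho\ed t)},
\]
and the limit can be made arbitrarily small by the choice of $\xi$. We can thus pass to the limit in the product $k_n\cdot T_n$. Integrating \eqref{eq:discretesub} against a nonnegative continuous function of time and using Fatou's lemma, we obtain \eqref{eq:subdiff} with $\mu=\varrho(t)$ and $\xi=-\bar k(t)$, for this $\nu$ and a.e.\ $t$.

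Apply this to a countable family of measures $\nu$ for which the pairs $(\nu,\Ec(\nu))$ are dense in the graph of $\Ec$. Since $\nu\mapsto T_{\varrho(t)}^\nu$ is continuous with values in $L^2(\varrho(t))$, for a.e.\ $t$ the inequality extends to all $\nu$.

\emph{Step 6: identification.} By (F3), $\Ec(\rho_0)=\Ec(\varrho(t_*))+\int_0^{t_*}\!\int\bar k^\top\cdot\bar u^\top\ed\varrho\ed t$. So \eqref{eq:limitEDI} becomes
\[
\limsup\Ec(\rho_{\tau,h}(t_*))-\Ec(\varrho(t_*))+\frac14\int_0^{t_*}\|\bar u^\top-\bar k^\top\|_{\varrho(t)}^2\ed t\le0.
\]
Since $\Ec$ is lower semicontinuous, the energies converge and $\bar u^\top=\bar k^\top$. By (F2), the derivative of $\frac12W_2^2(\varrho,\nu)$ is $-\int\bar k\cdot(T_\varrho^\nu-\Id)\ed\varrho$. Step 5 now gives \eqref{eq:evi}.
\end{proof}

\section{Conclusion}

Testing the marginal constraint of an extrapolated JKO step against finite element functions leads to fully discrete schemes with convex steps and a discrete energy law. They attain any prescribed order in time and space on classical solutions, also across free boundaries, and they converge for all data of finite energy when the energy is geodesically semiconvex. Neither result couples the time step to the mesh size. With the BDF2 weights, quadratic potentials and linear velocities, this provides a provably second-order scheme of the kind sought in \cite{GNT}.

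Some questions remain. Our rates require a classical solution, so they do not apply through a change of topology of the support, where Theorem \ref{th:evi} gives convergence without a rate. Singular kernels, as in the Keller--Segel model, and multiphase flows in which a phase vanishes are not covered by the error estimates. Finally, an efficient solver for \eqref{eq:dual} and the effect of numerical quadrature are still to be studied.

\end{document}
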